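# Berry curvature, scattering kernels and Ptolemy inequalities beyond the vacuum of $AdS_3/CFT_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the vacuum of $AdS_3/CFT_2$, Lévay found that the Berry curvature of scattering plane waves is the Crofton form of kinematic space times the wave number. We extend this result to time-symmetric slices with arbitrary compactly supported matter, including black holes and planar multiboundary wormholes. With a convergent pairing of plane waves, the curvature becomes the mixed derivative of the logarithm of the scattering kernel. It reproduces the Crofton form in the semiclassical limit. Below the scattering threshold it is also subject to exact inequalities. When the bulk energy density is nonnegative it obeys a sharp lower bound of Liouville type, and equality at a single point of kinematic space forces the bulk to be the vacuum. For slices of disc topology, the Ptolemy relation of lambda lengths becomes an inequality that sharpens strong subadditivity. Among these slices, the vacuum alone has a Berry curvature that factorizes into a function of the scattering energy and a fixed two-form.

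## I. Introduction

The Ryu–Takayanagi formula [1] expresses the entanglement entropy of a boundary interval $(u,v)$ as $S=\ell(u,v)/4G$, where $\ell$ is the regularized length of a bulk geodesic. The intervals form kinematic space, which carries the Crofton form [2]

$$\omega=\partial_u\partial_v\ell\;du\wedge dv .\tag{1}$$

Positivity of $\omega$ is strong subadditivity.

Lévay [3] connected this structure to the quantized geodesic motion on the static slice of pure $AdS_3$. He attached to each geodesic a plane wave with spectral parameter $s=\frac12+ik$ and obtained the Berry curvature $\pm k\,\omega\,\delta(k-k')$. He also traced the conditional mutual informations of the vacuum to the Ptolemy relation for the lambda lengths $\lambda=e^{\ell/2}$. His calculation of the curvature is, by its own account, formal, and it relies on the symmetry of the vacuum. He left open the energy dependence of the quantum geometric tensor and the extension to other geometries.

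The Berry connection of modular Hamiltonians [4] has since been extended to general entanglement wedges [5] and related to the geometry of kinematic space [6]. The cluster algebraic part of [3] has been carried over to the BTZ black hole [7]. These works do not treat the curvature of scattering states in a geometry with matter.

Here we consider a time-symmetric slice $M$ of genus zero, with any number of asymptotic boundaries and with compactly supported matter. Let $K_s(u,v)$ be its scattering kernel between two points of one boundary circle. We show that the Berry curvature is exactly

$$\mathcal F_s=f_s\,du\wedge dv,\qquad f_s=-\partial_u\partial_v\log K_s .\tag{2}$$

For real $s\ge1$ we call $\lambda_s=K_s^{-1/2s}$ the *scattering lambda length*. Our results are the following.

**(A)** For every $M$ and every $s\geq1$ one has $f_s>0$, and $\mathcal F_s/s\to\omega$ as $s\to+\infty$. On a disc of nonpositive curvature, $\mathrm{Im}\,\mathcal F_{1/2+ik}=k\,\omega+O(1/k)$.

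**(B)** If the energy density is nonnegative and $s>1$, then $f_s\ge 2sK_s^{1/s}$, that is,

$$\partial_u\partial_v\log\lambda_s\;\ge\;\lambda_s^{-2}.\tag{3}$$

Equality at one pair $(u,v)$, for one $s>1$, holds if and only if $M$ is the hyperbolic plane.

**(C)** If in addition $M$ is a disc, then for boundary points $a,b,c,d$ in cyclic order

$$\lambda_s(a,c)\lambda_s(b,d)\;\ge\;\lambda_s(a,b)\lambda_s(c,d)+\lambda_s(a,d)\lambda_s(b,c).\tag{4}$$

**(D)** If a disc with nonnegative energy density has $\mathcal F_{1/2+ik}=\mu(k)\,\omega_0$ on an interval of $k$, for some fixed two-form $\omega_0$, then it is the hyperbolic plane.

Several ingredients have antecedents.

- For vacuum geodesic lengths, equality in (3) is the Liouville equation of kinematic space [8], and equality in (4) is Bonahon's identity for Liouville currents [9].
- For geodesic lengths, inequalities like (4) belong to comparison geometry. The opposite inequality holds for curvature at most $-1$ [10].
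- The positivity in (A) is a version of the sign conditions on planar Dirichlet-to-Neumann and hitting kernels [11].
- We use a gradient estimate of Yau type [12]. The high-energy structure of nontrapping scattering is known in general [13].

The main new results are (B) and (C), together with their consequence (D). They hold at finite $s$, with no geodesic approximation, and they allow caustics and trapped geodesics.

Section II introduces the plane waves and Section III their Berry curvature. In Section IV we prove positivity, (B) and (D). Section V recovers the Crofton form and Section VI proves (C). Section VII contains comments. A boundary minimum principle and the high-energy expansion are placed in Appendices A and B.

## II. Plane waves and the scattering kernel

Let $(M,g)$ be a smooth, connected, oriented, conformally compact surface of genus zero. We assume that its Gaussian curvature $\kappa$ equals $-1$ outside a compact set. On a time-symmetric slice with unit AdS radius the Hamiltonian constraint reads

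$$\kappa+1=8\pi G\,T_{00}.\tag{5}$$

Nonnegative energy density therefore means $\kappa\ge-1$. We impose this only where stated.

Each boundary point has an oriented chart $z=\xi+i\eta$ in which $g=|dz|^2/\eta^2$. We call a function *even* if it is smooth in $(\xi,\eta^2)$ up to $\eta=0$. The wave equation is

$$\Delta\psi=s(s-1)\psi .\tag{6}$$

Scattering states have $s=\frac12+ik$, and real $s\geq1$ corresponds to energies below the continuum.

We use the following standard properties of the Green function $\mathcal G_s(z,z')$ of $-\Delta+s(s-1)$ [14].

- It is meromorphic in $s$, with no poles for $\mathrm{Re}\,s\ge\frac12$ outside $[\frac12,1)$. We work in this range.
- Off the diagonal it is $(\eta\eta')^s$ times a function even in each variable.
- Within one chart it differs from the Green function of the hyperbolic plane by a term of that same form, also at the diagonal.
- A solution of (6) that has the form $\eta^s\times$even along the whole boundary vanishes.

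Put $I_s=\int_0^\pi\sin^{2s}\vartheta\,d\vartheta$. The plane wave emitted at $u$ and the scattering kernel are

$$\psi_u(z)=2sI_s\lim_{\eta'\to0}\eta'^{-s}\mathcal G_s(z,u+i\eta'),\qquad K_s(u,v)=\lim_{\eta\to0}\eta^{-s}\psi_u(v+i\eta).\tag{7}$$

The kernel is symmetric. With the Poisson kernel $P_u=\eta/|z-u|^2$, the local forms of the wave are

$$\psi_u=\eta^s\chi\ \ \text{away from }u,\qquad \psi_u=P_u^s\big(1+|z-u|^{2s}H(z,u)\big)\ \ \text{near }u,\tag{8}$$

where $\chi$ and $H$ are even in $z$ and smooth in $u$. In particular

$$K_s(u,v)=|u-v|^{-2s}+\text{smooth}\tag{9}$$

near the diagonal. For real $s\ge1$ the maximum principle gives $\psi_u>0$, and Appendix A then gives $\chi>0$ up to the boundary.

Under a change of boundary coordinate, $K_s$ transforms as a density of weight $s$ in each argument. Equations (2)–(4) are covariant under this rule, so we may verify them in any charts. A rescaling $\psi_u\to e^{\sigma(u)}\psi_u$ is the $GL(1,\mathbb C)$ gauge freedom which [3] associates with the choice of horocycles.

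## III. Berry curvature

Plane waves are not square integrable, but they have a finite mutual flux. For two solutions of (6) the one-form $*(\phi\,d\psi-\psi\,d\phi)$ is closed. Let $C$ be a small counterclockwise semicircle about $v$, and define

$$\langle\psi_v|\psi_u\rangle=\frac1{2sI_s}\int_C*(\psi_v\,d\psi_u-\psi_u\,d\psi_v).\tag{10}$$

By (8) the integrand vanishes at the boundary, so the integral converges and is unchanged by deformations of $C$. Write $z-v=re^{i\vartheta}$ and let $r\to0$. Then $\psi_v\simeq r^{-s}\sin^s\vartheta$ and $\psi_u\simeq K_s\,r^s\sin^s\vartheta$, so the integrand tends to $2sK_s\sin^{2s}\vartheta\,d\vartheta$. Hence

$$\langle\psi_v|\psi_u\rangle=K_s(u,v).\tag{11}$$

For real $k$ this is the matrix element of the probability current between a wave emitted at $u$ and a wave absorbed at $v$. In the vacuum the two waves are a right and a left eigenvector of the geodesic operator of [3], which is the boost along the geodesic.

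We therefore adopt the biorthogonal Berry connection [15], wherever $K_s\neq0$. Derivatives in $u$ and $v$ can be taken under the integral with $C$ fixed, so

$$\mathcal A_s=\frac{\langle\psi_v|d\psi_u\rangle}{\langle\psi_v|\psi_u\rangle}=\partial_u\log K_s\,du,\qquad \mathcal F_s=d\mathcal A_s=-\partial_u\partial_v\log K_s\,du\wedge dv .\tag{12}$$

This is (2). A gauge transformation shifts $\mathcal A_s$ by $d\sigma$ and leaves $\mathcal F_s$ unchanged. The quantum geometric tensor [16] is fixed by the same function:

$$\frac{\langle d\psi_v|d\psi_u\rangle}{K_s}-\frac{\langle d\psi_v|\psi_u\rangle\langle\psi_v|d\psi_u\rangle}{K_s^2}=-f_s\,dv\otimes du .$$

In the vacuum $K_s=|2\sin\frac{v-u}2|^{-2s}=e^{-s\ell}$, and therefore

$$\mathcal F_s=s\,\omega=\left(\tfrac12+ik\right)\frac{d\theta\wedge d\alpha}{\sin^2\alpha},\qquad u=\theta-\alpha,\quad v=\theta+\alpha.\tag{13}$$

The imaginary part is the result of [3], without its delta function. The symmetric part of the tensor is $-s\,\partial_u\partial_v\ell\,du\,dv$, which supplies the energy-dependent factor asked for there.

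## IV. A sharp lower bound

In this section $s\ge1$ is real. Fix $u$ and write

$$\psi=\psi_u,\qquad h=\psi^{1/s}=e^w,\qquad \rho=\partial_uw .$$

Equation (6) becomes

$$\Delta w=s-1-s|\nabla w|^2,\qquad \Delta h=(s-1)\big(1-|\nabla w|^2\big)h .\tag{14}$$

*The energy condition makes $h$ subharmonic.* Assume $\kappa\ge-1$ and put $Q=|\nabla w|^2$. By (8), $Q\to1$ at every boundary point, including $u$. If $Q$ exceeded $1$, it would have an interior maximum. There $\nabla Q=0$, so the Hessian of $w$ annihilates $\nabla w$, and $\nabla\Delta w=0$ by (14). In two dimensions this gives $|\mathrm{Hess}\,w|^2=(\Delta w)^2$. Bochner's formula then yields

$$0\ge\tfrac12\Delta Q=\big(1+s(Q-1)\big)^2+\kappa Q\ge Q^2-Q>0,$$

which is absurd. Thus

$$\kappa\ge-1\quad\Longrightarrow\quad|\nabla w|\le1,\qquad\Delta h\ge0 .\tag{15}$$

*The curvature as the boundary value of a stream function.* This step needs no energy condition. Both $\psi$ and $\partial_u\psi=s\rho\psi$ solve (6), so $\psi^2*d\rho$ is closed. It vanishes at all boundary points other than $u$, so its periods around the other boundary circles are zero. In genus zero these circles generate the homology of $M$. Hence there is a single-valued $\Sigma$ with

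$$d\Sigma=-\frac{2s+1}2\,\psi^2*d\rho,\qquad \mathrm{div}(\psi^{-2}\nabla\Sigma)=0 .\tag{16}$$

It is constant on each boundary circle, with $u$ removed. We set it to zero on the circle containing $u$.

Near another point $v$ of that circle, $\rho$ is even and $\partial_v\rho=-f_s/s$ on the boundary. Integrating (16) in $\eta$ shows that $\Sigma/\eta^{2s+1}$ is even, and that at $v$

$$\frac{\Sigma}{\eta^{2s+1}}=\frac{K_s^2f_s}{2s},\qquad \frac{h^{2s+1}}{\eta^{2s+1}}=K_s^{2+1/s}.\tag{17}$$

Near $u$ put $z-u=re^{i\vartheta}$. From (8), $r\partial_r\rho=-2r^{-1}(\cos\vartheta+O(r^{2s}))$, so

$$\partial_\vartheta\Sigma=(2s+1)\,r^{-2s-1}\sin^{2s}\vartheta\,\big(\cos\vartheta+O(r^{2s})\big).$$

Integrating from the nearer end of the semicircle gives, uniformly in $\vartheta$,

$$\Sigma=h^{2s+1}\big(1+O(r^{2s})\big).\tag{18}$$

Suppose that $\Sigma$ were negative somewhere. Choose a negative regular value in its range, different from the boundary constants. The corresponding level set is compact in $M$, so it contains a closed curve. By (16), $\rho$ is strictly monotone along this curve, which is impossible. Hence $\Sigma\ge0$, and $\Sigma>0$ in $M$ by the strong maximum principle. Appendix A and (17) now give

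$$f_s(u,v)>0\qquad\text{for every }M\text{ and every }s\geq1.\tag{19}$$

*Comparison.* The key observation is that $\psi^{-2}\nabla h^{2s+1}=(2s+1)\nabla h$. For $\kappa\ge-1$, the difference $E=\Sigma-h^{2s+1}$ therefore satisfies

$$\mathrm{div}(\psi^{-2}\nabla E)=-(2s+1)\Delta h\le0 .\tag{20}$$

For $\epsilon>0$ the supersolution $E+\epsilon\Sigma$ is nonnegative near $u$, by (18). It is also nonnegative on the rest of the boundary, where $h=0$ and $\Sigma\geq 0$. The minimum principle and the limit $\epsilon\to0$ give $E\ge0$. By (17),

$$D_s(u,v)\equiv\frac{f_s}{2sK_s^{1/s}}=\lambda_s^2\,\partial_u\partial_v\log\lambda_s\ \ge\ 1,\tag{21}$$

which is (3).

*Equality.* If $E\not\equiv0$, then $E>0$ in $M$, and Appendix A makes (21) strict at every $v$. So equality at one pair $(u,v)$ implies $E\equiv0$.

In that case (16) reads $dh=-\frac12*d\rho$. The function $Z=-\rho/2+ih$ is then holomorphic, with values in the upper half plane. In particular $\Delta h=0$, and for $s>1$ Eq. (14) gives $|\nabla h|=h$. Consequently $|dZ|^2/(\mathrm{Im}\,Z)^2=g$.

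Thus $Z$ is a local isometry from a complete connected surface to the hyperbolic plane. It is a covering map, and hence an isometry. Conversely, (13) gives $D_s=1$ in the vacuum. This proves (B).

The restriction $s>1$ is necessary for rigidity. At $s=1$ the function $h$ is harmonic. On a disc the comparison then applies to both $E+\epsilon\Sigma$ and $\epsilon\Sigma-E$, so $D_1\equiv1$ for every metric.

The BTZ black hole with horizon radius $r_+$ shows what (21) contains. Its kernel is the image sum $K_s=\sum_n\lambda_{(n)}^{-2s}$, with $\lambda_{(n)}=\frac2{r_+}|\sinh\frac{r_+(v-u+2\pi n)}2|$. Averaging with the weights $\lambda_{(n)}^{-2s}/K_s$, we find

$$f_s=2s\,\big\langle\lambda_{(n)}^{-2}\big\rangle+4s^2\,\mathrm{Var}\big(\partial_v\log\lambda_{(n)}\big).$$

The first term is the average of the Crofton densities of the individual geodesics, times $s$. By itself it is *smaller* than $2sK_s^{1/s}$, because each $\lambda_{(n)}^{-2}$ is smaller than $K_s^{1/s}$. The bound holds only because of the second term, which mixes different windings.

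*Return to the scattering domain.* Assume the hypothesis of (D). Then

$$f_s(X)f_{s'}(X')=f_s(X')f_{s'}(X)$$

for any two points $X,X'$ of kinematic space and all $s,s'$ on a segment of the critical line. Both sides are meromorphic in $s$ and $s'$, so we may continue to $s>1$ and $s'=1$. Thus $f_s/f_1$ is constant, and by (9) the constant is $s$.

It follows that $\log(\lambda_s/\lambda_1)$ has vanishing mixed derivative on the strip $u<v<u+2\pi$. By (9) it tends to zero as $v\downarrow u$, so it has the form $B(v)-B(u)$. Symmetry under $(u,v)\to(v,u+2\pi)$ forces $B$ to be constant. Hence $\lambda_s=\lambda_1$ and $D_s=D_1=1$. Now (B) implies (D).

## V. The Crofton form

We turn to the semiclassical regime, where no energy condition is needed. Let $d$ be the distance function of $M$, and put

$$\ell(u,v)=\lim_{\delta\to0}\big[d(u+i\delta,v+i\delta)+2\log\delta\big].$$

First take real $k\to\infty$, and let $M$ be a disc with $\kappa\le0$. Then $\ell$ is smooth, and $D_\infty=\frac12e^{\ell}\partial_u\partial_v\ell$ is positive. Appendix B shows that

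$$e^{s\ell}K_s=D_\infty^{1/2}+O(1/k),$$

locally uniformly and with two derivatives. Substitution in (12) gives

$$\mathcal F_{1/2+ik}=\left(\tfrac12+ik\right)\omega-\tfrac12\,\partial_u\partial_v\log D_\infty\,du\wedge dv+O(1/k).\tag{22}$$

The correction of order one is real. Hence the formula of [3] for $\mathrm{Im}\,\mathcal F$ holds in all these geometries with an error $O(1/k)$.

Along the real $s$ axis the limit exists for every $M$. The function $\chi=\psi/\eta^s$ solves

$$\chi_{\xi\xi}+\chi_{\eta\eta}+\frac{2s}\eta\chi_\eta=0 .$$

Huber's Poisson formula for this equation [17] gives the Harnack inequality of dimension $2s+2$. For a positive even solution on a half disc of radius $R$ about $v$, it implies

$$\left|\log\frac{\chi(z)}{\chi(v)}\right|\le C\,\frac{s\,|z-v|}{R},\qquad |z-v|\le R/2,$$

with $C$ independent of $s\ge1$. Applying this in both arguments of $\mathcal G_s/(\eta\eta')^s$, we obtain

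$$2\log\lambda_s(u,v)=-\frac1s\log\big[2sI_s\,\mathcal G_s(u+i\delta,v+i\delta)\big]+2\log\delta+O(\delta),\tag{23}$$

uniformly in $s$.

Now $\mathcal G_s=\int_0^\infty e^{-s(s-1)t}p_t\,dt$, where $p_t$ is the heat kernel. It is bounded for $t$ away from zero, and it obeys Varadhan's formula $4t\log p_t\to-d^2$ as $t\to0$ [18]. Laplace's method gives $-s^{-1}\log\mathcal G_s\to d$.

Taking $s\to\infty$ and then $\delta\to0$ in (23) yields $2\log\lambda_s\to\ell$. The Harnack inequality also makes this family equicontinuous, so the convergence is locally uniform. The mixed derivatives converge as distributions, and they are positive by (19). Therefore

$$\mathcal F_s/s\ \longrightarrow\ \omega\qquad(s\to+\infty)\tag{24}$$

weakly as positive measures. This includes the singular part of $\omega$ on the walls where the shortest geodesic jumps. The proof of (A) is complete.

## VI. Ptolemy relation and strong subadditivity

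Let $M$ be a disc with $\kappa\ge-1$, let $s\ge1$, and let $a,b,c,d$ be in positive cyclic order. We abbreviate $\lambda_{pq}=\lambda_s(p,q)$ and $I=I_s$. Inequality (4) is unaffected by rescaling the waves, so we arrange $\lambda_{ac}=\lambda_{ad}=\lambda_{cd}=1$. We must show that $\lambda_{bd}\ge\lambda_{ab}+\lambda_{bc}$.

With $h_p=\psi_p^{1/s}$, introduce

$$m=\sqrt{h_ah_c},\qquad\tau=\tfrac12\log\frac{h_c}{h_a},\qquad\varphi=\frac{\psi_d}{\sqrt{\psi_a\psi_c}} .$$

Define stream functions by $2s\,d\Theta_{pq}=*(\psi_pd\psi_q-\psi_qd\psi_p)$, each vanishing on the arc $abc$. By (11), the functions $\Theta\equiv\Theta_{ac}$, $\Theta_{ad}$ and $\Theta_{dc}$ equal $I$ on the arcs $cda$, $da$ and $cd$ respectively, and zero elsewhere on the boundary. Moreover

$$d\Theta=m^{2s}*d\tau,\qquad\mathrm{div}(m^{-2s}\nabla\Theta)=0 .\tag{25}$$

On small semicircles about $a$ and $c$, Eq. (8) gives $m=\sin\vartheta\,(1+O(r))$ and $\partial_\vartheta\Theta=\pm\sin^{2s}\vartheta\,(1+O(r))$. By the maximum principle $0<\Theta<I$ in $M$. We may thus define an angle $\beta\in(0,\pi)$ by

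$$\Theta=\int_0^\beta\sin^{2s}\vartheta\,d\vartheta .$$

In the vacuum with $(a,c,d)=(0,\infty,-1)$ one has $z=e^{\tau+i\beta}$ and $m=\sin\beta$, while $\varphi$ equals

$$\varphi^0=(2\cosh\tau+2\cos\beta)^{-s}.$$

We shall compare $M$ with the vacuum at equal values of $(\tau,\beta)$.

*The pair $(\tau,\Theta)$ is a local coordinate system everywhere.* Fix $\Theta_0\in(0,I)$. By the maximum principle, every component of $\{\Theta>\Theta_0\}$ accumulates at the closed arc $cda$. Near that arc the set is a single collar, because $\Theta$ is monotone on the small semicircles. So the set is connected, and the same holds for $\{\Theta<\Theta_0\}$.

At a critical point with value $\Theta_0$, these two sets would occupy at least four alternating sectors [19]. By the Jordan curve theorem they could not both be connected. Hence $d\Theta\ne0$, and (25) proves the claim.

*The function $m$ is at most its vacuum value.* Put $\zeta=\log(m/\sin\beta)$. Then (25) reads $d\beta=e^{2s\zeta}*d\tau$, so

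$$|\nabla\tau|=e^{-2s\zeta}|\nabla\beta|,\qquad\Delta\beta=2s\,\nabla\zeta\cdot\nabla\beta .$$

By (15), $\Delta\log h_p\ge-|\nabla\log h_p|^2$. Averaging over $p=a,c$ gives

$$\Delta\log m\ge-|\nabla\log m|^2-|\nabla\tau|^2 .$$

Substituting $\log m=\zeta+\log\sin\beta$, we find

$$\Delta\zeta+|\nabla\zeta|^2+2(s+1)\cot\beta\,\nabla\beta\cdot\nabla\zeta\ \ge\ \big(1-e^{-4s\zeta}\big)|\nabla\beta|^2 .\tag{26}$$

This excludes a positive interior maximum of $\zeta$. The semicircle estimates show that $\zeta\to0$ at $a$ and $c$.

On the two open boundary arcs, (19) shows that $\tau$ has nonzero tangential derivative. By (25), $\Theta$ or $I-\Theta$ is then $\eta^{2s+1}$ times a positive even function. Hence $\zeta$ is even and $\beta_\eta\neq0$ there.

Inequality (26) is conformally invariant, so we may read it in the flat metric of a chart. At a boundary maximum its left side tends to $\zeta_{\xi\xi}+(2s+3)\zeta_{\eta\eta}\le0$. Its right side is positive if $\zeta>0$. A positive maximum is thus excluded here too, and

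$$m\le\sin\beta\qquad\text{on }M.\tag{27}$$

*A potential for the third wave.* Define

$$\Omega=e^{s\tau}\Theta_{ad}+e^{-s\tau}\Theta_{dc},\qquad\Lambda=e^{s\tau}\Theta_{ad}-e^{-s\tau}\Theta_{dc}.\tag{28}$$

The definitions give

$$e^{s\tau}d\Theta_{ad}+e^{-s\tau}d\Theta_{dc}=\varphi\,d\Theta,\qquad e^{s\tau}d\Theta_{ad}-e^{-s\tau}d\Theta_{dc}=s^{-1}m^{2s}*d\varphi .$$

Consequently

$$d\Omega=\varphi\,d\Theta+s\Lambda\,d\tau,\qquad d\Lambda=s\Omega\,d\tau+s^{-1}m^{2s}*d\varphi .\tag{29}$$

Since $*d\Theta=-m^{2s}d\tau$, in the coordinates $(\tau,\Theta)$ these become

$$\Omega_\Theta=\varphi,\qquad\Omega_{\tau\tau}+m^{4s}\,\Omega_{\Theta\Theta}-s^2\Omega=0 .\tag{30}$$

We next find the boundary values of $\Omega$. On the arc $abc$ it vanishes. Along $cda$ the function $\tau$ decreases from $+\infty$ to $-\infty$ and is zero at $d$, so $\Omega=Ie^{-s|\tau|}$ there.

The function $\Omega$ is continuous at $d$, because $\Theta_{ad}+\Theta_{dc}\to I$ on small semicircles about $d$. At $c$ we have $e^{s\tau}=O(r^{-s})$ and $\Theta_{ad}=O(r^{2s+1})$, so $\Omega\to0$. The same argument applies at $a$. As functions of $(\tau,\Theta)$, these boundary values do not depend on the geometry.

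Let $\Omega^0(\tau,\Theta)$ be the vacuum potential. It solves (30) with $\sin\beta$ in place of $m$. It is convex in $\Theta$, because $\Omega^0_\Theta=\varphi^0$ increases with $\beta$. The difference $U=\Omega-\Omega^0(\tau,\Theta)$ is continuous on the closed disc and zero on its boundary. By (27) it satisfies

$$U_{\tau\tau}+m^{4s}U_{\Theta\Theta}-s^2U=\big(\sin^{4s}\beta-m^{4s}\big)\,\Omega^0_{\Theta\Theta}\ \ge\ 0 .$$

At a positive maximum the left side would be negative. Hence $U\le0$.

Divide by $\Theta$ and approach $b$ at constant $\tau$. This gives $\varphi(b)\le(2\cosh\tau(b)+2)^{-s}$. But

$$\varphi(b)=\left(\frac{\lambda_{ab}\lambda_{bc}}{\lambda_{bd}^2}\right)^{s},\qquad 2\cosh\tau(b)+2=\frac{(\lambda_{ab}+\lambda_{bc})^2}{\lambda_{ab}\lambda_{bc}} .$$

Therefore $\lambda_{bd}\ge\lambda_{ab}+\lambda_{bc}$, which proves (C).

Letting $b\to a$ and $d\to c$ in (4) returns (3). For $s>1$, equality for all quadrangles thus characterizes the vacuum.

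To state (4) in entropic terms, put $S_s=\frac1{2G}\log\lambda_s$. By Section V this tends to the Ryu–Takayanagi entropy as $s\to\infty$. Let $A,B,C,D$ be the arcs $ab,bc,cd,da$. The conditional mutual informations formed from $S_s$ are

$$\mathcal I_s(A,C|B)=\frac1{2G}\log\frac{\lambda_{ac}\lambda_{bd}}{\lambda_{ad}\lambda_{bc}},\qquad \mathcal I_s(B,D|A)=\frac1{2G}\log\frac{\lambda_{ac}\lambda_{bd}}{\lambda_{ab}\lambda_{cd}} .$$

Inequality (4) becomes

$$e^{-2G\,\mathcal I_s(A,C|B)}+e^{-2G\,\mathcal I_s(B,D|A)}\le1 .\tag{31}$$

Strong subadditivity bounds each term by one. Equation (31) bounds their sum by one, for every $s\geq1$ and in the geodesic limit. The vacuum relation of [3] is its equality case.

## VII. Conclusions and comments

The link between Berry curvature and the Crofton form does not depend on the symmetry of the vacuum. In every geometry considered here the curvature is given by (2), and the Crofton form is its semiclassical limit. With nonnegative energy density, the Liouville equation and the Ptolemy relation survive as exact inequalities. For $s>1$, the defect $D_s-1$ at any one boundary interval detects matter or a horizon, wherever it lies in the bulk.

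The scope of these statements should be kept in mind.

- The inequalities concern real $s$. For real $k$ we have obtained the exact formula (12), the expansion (22) and the characterization (D).
- Equation (12) defines a geometric connection. We have not proved an adiabatic theorem for it, nor identified $S_s$ at finite $s$ with the entropy of a boundary state.
- On a wormhole, $\ell$ is the length of the shortest geodesic. It gives the Ryu–Takayanagi entropy when that geodesic is the minimal surface homologous to the interval.
- Genus zero is used to make $\Sigma$ single valued, and disc topology is used in (C) and (D). We make no claim for higher genus.

It would be interesting to know whether the cluster mutations of [3,7], which are built on the Ptolemy equality, organize the inequalities (4) for geodesic polygons.

## Appendix A: A boundary minimum principle

Let $q$ be even on a half disc about $v$ and positive for $\eta>0$. Suppose that

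$$Lq\equiv q_{\xi\xi}+q_{\eta\eta}+\frac\nu\eta q_\eta+\mathbf X\cdot\nabla q+Yq\le0,$$

with $\nu\ge0$ constant and $\mathbf X,Y$ bounded. We show that $q(v)>0$.

Replacing $Y$ by $-|Y|$ preserves the inequality, so we may assume $Y\le0$. For small $\delta$ put $z_0=v+i\delta$. On the region $\delta/2\le|z-z_0|\le2\delta$, $\eta\ge0$, consider

$$B=e^{-N|z-z_0|^2}-e^{-4N\delta^2}.$$

We have $B_\eta/\eta\ge-2Ne^{-N|z-z_0|^2}$. The term of order $N^2$ in the Laplacian therefore dominates, and $LB>0$ for large $N$.

Choose $\epsilon>0$ with $q\ge\epsilon B$ on the inner circle. On the outer arc $B=0$. The function $q-\epsilon B$ has no negative interior minimum, since $L(q-\epsilon B)<0$. It has no minimum on $\eta=0$, where its $\eta$ derivative is negative. Hence $q(v)\ge\epsilon B(v)>0$.

In Section II this is applied to $\chi$, with $\nu=2s$. In Section IV it is applied to $q=\Sigma/\eta^{2s+1}$ and $q=E/\eta^{2s+1}$. With $\psi=\eta^s\chi$, the inequality $\mathrm{div}(\psi^{-2}\nabla(\eta^{2s+1}q))\le0$ takes the required form with

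$$\nu=2s+2,\qquad\mathbf X=-2\nabla\log\chi,\qquad Y=-2(2s+1)\,\eta^{-1}\partial_\eta\log\chi .$$

The coefficient $Y$ is bounded because $\chi$ is even.

## Appendix B: The high-energy expansion

Let $M$ be a disc with $\kappa\le0$, and let $s=\frac12+ik$. Near $u$ define coordinates by $-1/(z-u)=p+ie^{-t}$, and continue them along the geodesics of constant $p$. These are normal to a convex horocycle, so the Cartan–Hadamard theorem makes $(p,t)$ global coordinates. The metric is

$$g=dt^2+J^2dp^2,\qquad J_{tt}=-\kappa J,$$

with $J=e^t$ near $u$.

Only a bounded range of $p$ meets the matter. For large $t$ one has $J=J_+(p)e^t+J_-(p)e^{-t}$. Here $J_+>0$, because $J$ and $J_t$ are positive.

Near the endpoint $v(p)$ of a geodesic, $t=\ell(u,\xi)-\log\eta+O(\eta^2)$. Comparing the two forms of the metric gives $J_+e^{\ell}dp=dv$. The derivative $\partial_ut$ at fixed bulk point is constant along each geodesic, and it equals $2p$ near $u$. Thus $\partial_u\ell=2p$, and

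$$J_+^{-1}=\tfrac12e^\ell\,\partial_u\partial_v\ell=D_\infty .\tag{B1}$$

The explicit form of hyperbolic geodesics shows that $p$ and $y=e^{-2t}$ are smooth functions of $(\xi,\eta^2)$ and serve as coordinates at the boundary.

Put $\psi^{(N)}=e^{-st}\sum_{j=0}^Ns^{-j}A_j$, where

$$2\partial_tA_j+(J_t/J-1)A_j=\Delta A_{j-1},\qquad A_{-1}=0,$$

and $A_j=\delta_{j0}$ near $u$. Then $A_0=(e^t/J)^{1/2}$ and

$$\big(\Delta-s(s-1)\big)\psi^{(N)}=s^{-N}e^{-st}\Delta A_N .\tag{B2}$$

Since $\partial_t=-2y\partial_y$ and $J=e^t(J_++J_-y)$, the Laplacian maps smooth functions of $(p,y)$ to $y$ times smooth functions. Also $J_t/J-1$ is $y$ times a smooth function. After division by $y$, each transport equation is therefore a regular differential equation in $y$. All $A_j$ are even up to the boundary and smooth in $u$.

Let $x$ be a boundary defining function with $x/\eta$ even. The right side of (B2) vanishes near $u$, and it is $x^{s+2}$ times an even function. By the uniqueness property in Section II, $\psi_u-\psi^{(N)}$ is the resolvent $R(s)$ applied to it.

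The surface is nontrapping, so Vasy's estimate [20] applies. For $n\ge1$ and large $k$ it states that

$$\|x^{-s}R(s)\phi\|_{H^n_{1/k}}\le C_nk^{-1}\|x^{-s-2}\phi\|_{H^{n-1}_{1/k}},$$

in the semiclassical Sobolev norms of the even smooth structure.

Apply this to (B2) and to its first two $u$ derivatives, and use Sobolev embedding. The boundary value of $x^{-s}(\psi_u-\psi^{(N)})$ is then $O(k^{n_0-N})$ in $C^2$, with $n_0$ independent of $N$. Choosing $N$ large and using (B1), we obtain

$$e^{s\ell}K_s=A_0\big|_{y=0}+O(1/k)=D_\infty^{1/2}+O(1/k),$$

as used in Section V.
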